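# Thermodynamic limits of energy storage in coupled time crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven atomic ensembles that decay collectively can enter a time-crystal phase, in which their magnetization oscillates indefinitely. Coupled ensembles of this kind have been proposed as quantum batteries, on numerical evidence that they store more energy when oscillating than when stationary. How much energy they can hold, and at what minimal cost, has remained open. In this work, we address both questions for any number of ensembles, any number $N$ of atoms per ensemble, any temperature and arbitrary Hamiltonian control. We show that a single entropy inequality characterizes the sustainable populations when a lossless memory is allowed. For equal decay rates it limits the average charge to half the capacity, a value which we prove the time-crystal phase attains. It also gives a lower bound on the holding power, which a pulsed drive meets asymptotically near half charge. Finally, we prove that a static coupling to a faster-decaying charger keeps a battery fully charged at a power that stays bounded as $N\to\infty$. This doubles the average charge of the time-crystal battery and lowers its cost by a factor of order $N$.

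## 1. Introduction

The competition between coherent driving and dissipation can prevent a many-body system from ever settling, even when its dynamical generator is time independent. The resulting phases are dissipative time crystals [1]. Their best-studied example is the boundary time crystal, a laser-driven ensemble of atoms subject to collective decay [1,2]. It has been considered as a sensor [3] and as a clock [4], and its heat and work can be defined consistently through collision models [5,6].

A further application is energy storage in quantum batteries [7]. Paulino, Cabot, De Chiara, Antezza, Lesanovsky and Carollo [8] studied two coupled boundary time crystals, either charged in parallel or arranged as a charger and a battery. By integrating the mean-field equations, they found that oscillatory phases store more energy than stationary ones, typically with a higher efficiency. In these phases, the power needed to keep the charge is proportional to the number of atoms. Their comparison concerns one family of Hamiltonians, so it leaves open whether other drives or interactions can do better.

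Other work has considered discrete time crystals as batteries [9] and collective enhancements of the charging power [10]. Stored energy can also be protected by engineered reservoirs [11], by measurement feedback [12], or by dark states of a shared environment [13–15]. These strategies change the dissipation or use subradiant states. In particular, the half-charge rule of Ref. [15] concerns undriven emitters outside the permutation-symmetric subspace, and has a different origin from the bound derived below. For a fixed dissipator, the states that a Hamiltonian can stabilize obey spectral constraints [16,17], and the cost of control has been bounded for controllers with their own reservoir [18]. To our knowledge, the optimal relation between charge and holding power under collective decay was not known.

In this work, we keep the form of the dissipation and the thermodynamic definitions of Ref. [8], and optimize over all Hamiltonians. We first reduce this problem to a convex one and derive explicit bounds, valid at every $N$ (Sec. 3). We then solve the parallel-charging setup of Ref. [8]. Its time-crystal phase turns out to be optimal in stored energy, but laser pulses hold almost the same energy at an $N$-independent and nearly minimal power (Sec. 4). Lastly, we show that a battery can be kept fully charged at bounded power if and only if its charger decays faster than it does (Sec. 5). The proofs are given in the appendices.

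## 2. Model

We consider $M$ ensembles, each made of $N\ge2$ two-level atoms with splitting $\omega_{\rm at}$ ($\hbar=1$). Each ensemble is in its permutation-symmetric subspace, spanned by the Dicke states $|k\rangle$ with $k=0,\dots,N$ excitations. The normalized lowering operator of ensemble $j$ acts as

$$b_j|k\rangle=\sqrt{w_k}\,|k-1\rangle,\qquad w_k=\frac{k(N+1-k)}{N}.\tag{1}$$

In the notation of Ref. [8], $b_j=S_-^{(j)}/\sqrt{2N}$. With $k_j$ the excitation number, we define

$$z_j=[b_j^\dagger,b_j]=\frac{2k_j}{N}-1,\qquad x_j=\{b_j^\dagger,b_j\}=1+\frac{2k_j(N-k_j)}{N}.\tag{2}$$

Ensemble $j$ is coupled, with rate $\kappa_j>0$, to its own thermal bath with occupation number $n_j$. The state evolves as

$$\dot\rho=\mathcal L[\rho]=-i[H(t),\rho]+\sum_j\mathcal D_j[\rho],\qquad \mathcal D_j=2\kappa_j(1+n_j)\,\mathsf D_{b_j}+2\kappa_jn_j\,\mathsf D_{b_j^\dagger},\tag{3}$$

where $\mathsf D_L[\rho]=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We write $\theta_j=2n_j+1$ and $K=\sum_j\kappa_j$.

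The setups of Ref. [8] have $M=2$, $\kappa_1=\kappa_2=\kappa$ and, in the rotating frame,

$$H=\frac{\sqrt N}{2}\sum_j\Omega_j(b_j+b_j^\dagger)+H_{\rm int},\qquad H_{\rm int}=J(b_1^\dagger b_2+b_1b_2^\dagger)+\frac{NJ_z}{2}z_1z_2.\tag{4}$$

We call a *protocol* any piecewise continuous $H(t)$, bounded in time, possibly interrupted by instantaneous unitary pulses. It may also act on a memory, that is, an auxiliary finite-dimensional system without dissipation. We denote by $d$ the total Hilbert-space dimension, so that $d=(N+1)^M$ when there is no memory.

## 3. Quantum thermodynamics

A bar denotes an expectation value averaged over the time window $[0,t]$. Long-time statements refer to any limit point of these averages as $t\to\infty$. The average energy of ensemble $j$ above its ground state is

$$E_j=N\omega_{\rm at}\,\frac{1+\bar z_j}{2},\tag{5}$$

and $N\omega_{\rm at}$ is its capacity. In the collision model of Refs. [6,8], with ancillae of frequency $\nu$, the average heat current into the baths is

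$$P=\nu\sum_j\kappa_j(\bar x_j+\theta_j\bar z_j).\tag{6}$$

The internal energy is bounded, so by the first law $P$ is also the long-time work input per unit time. We refer to it as the holding power. The ratio between the average stored energy $E$ and the total work, which measures the efficiency [8], decays as $E/(Pt)$. A good battery therefore needs a large $E$ and a long storage time $E/P$.

Both $E_j$ and $P$ are linear in the averaged Dicke populations $\bar p^{(j)}=(\bar p^{(j)}_0,\dots,\bar p^{(j)}_N)$. To decide which populations can be sustained, we introduce

$$\sigma_n(p)=2\sum_{k=1}^Nw_k\,[(1+n)p_k-np_{k-1}]\ln\frac{p_k}{p_{k-1}}.\tag{7}$$

This is the rate at which a bath with $\kappa=1$ changes the Shannon entropy of $p$. It is a convex, lower semicontinuous function of $p$, with values in $(-\infty,\infty]$.

Our first result is that *every protocol, from every initial state, obeys*

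$$\sum_j\kappa_j\,\sigma_{n_j}(\bar p^{(j)})\le\frac{\ln d}{t}.\tag{8}$$

*Conversely, any distributions with $\sum_j\kappa_j\sigma_{n_j}(p^{(j)})\le0$ are, to any prescribed accuracy, the long-time populations of a periodic protocol with a finite memory* (see Appendix A). At each $N$, the least holding power for given charges is thus found by minimizing the linear function (6) under one convex constraint.

For explicit bounds, we define the charge deficit $\epsilon$ and the mean $X$ of the $x_j$,

$$\epsilon=-\frac1K\sum_j\kappa_j\bar z_j,\qquad X=\frac1K\sum_j\kappa_j\bar x_j.\tag{9}$$

With $\theta=\min_j\theta_j$, *the long-time averages of every protocol satisfy*

$$\epsilon\ge0,\qquad \epsilon\left(X+\frac\epsilon3\right)\ge\theta\left(\frac{N+2-3X}{N-1}\right)^2.\tag{10}$$

For equal rates, the stored fraction of the total capacity is $(1-\epsilon)/2$. No drive and no interaction can therefore raise it above one half. This first inequality can also be deduced from the entropy estimate of Benatti and Narnhofer [19].

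The second inequality gives the price of approaching that ceiling. At a common temperature $P=\nu K(X-\theta\epsilon)$, and we obtain

$$\frac{P}{\nu K}\ \ge\ \frac{\theta-\epsilon^2/3}{\epsilon+6\theta/(N-1)}-\theta\epsilon\ \xrightarrow[N\to\infty]{}\ \theta\,\frac{1-\epsilon^2}{\epsilon}-\frac\epsilon3 .\tag{11}$$

At $\epsilon=0$, Eq. (10) forces $P=\nu K(N+2)/3$. At any fixed $\epsilon>0$, however, the bound does not grow with $N$. We show below that such a low cost can actually be reached.

## 4. Optimal energy storage with parallel charging

In this section all ensembles are batteries. We first compare the time-crystal phase with the ceiling on the charge, and then turn to the holding power.

### 4.1. Stored energy in the time-crystal phase

We take the Hamiltonian (4) with $\Omega_1=\Omega_2=\Omega>0$ and all atoms initially in the ground state. As in Ref. [8], we let $N\to\infty$ before $t\to\infty$, so that mean-field theory is exact [20]. Both ensembles have the same variables $u=\lim2\langle b_j\rangle/\sqrt N$ and $Z=\lim\langle z_j\rangle$, with $|u|^2+Z^2=1$. Setting $\Delta=J-J_z$, the equations of Ref. [8] become

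$$\dot u=Z\,[(\kappa+i\Delta)u+i\Omega],\qquad \dot Z=-\kappa|u|^2-\Omega\,{\rm Im}\,u.\tag{12}$$

We solve them in Appendix B.1. The transition occurs at

$$\Omega_{\rm c}=\frac{\sqrt{\kappa^2+\Delta^2}}{\sup_{s>0}\left|1-e^{-(\kappa+i\Delta)s}\right|}.\tag{13}$$

*The trajectory converges for $\Omega<\Omega_{\rm c}$ and is periodic for $\Omega>\Omega_{\rm c}$, with*

$$\frac{E_j}{N\omega_{\rm at}}=\begin{cases}\dfrac12\left(1-\sqrt{1-\dfrac{\Omega^2}{\kappa^2+\Delta^2}}\right),&\Omega<\Omega_{\rm c},\\[3mm]\dfrac12,&\Omega>\Omega_{\rm c}.\end{cases}\tag{14}$$

Equation (13) gives $\Omega_{\rm c}\approx1.997\kappa$ at $\Delta=2.40\kappa$ and $\Omega_{\rm c}\approx2.002\kappa$ at $\Delta=2.41\kappa$. This accounts for the jump between $J=3.40\kappa$ and $J=3.41\kappa$ reported in Ref. [8] for $\Omega=2J_z=2\kappa$.

Equation (14) proves the advantage in stored energy for all couplings, and shows that the time-crystal phase reaches the ceiling of one half. The ceiling also holds in this order of limits, for any smooth mean-field Hamiltonian and almost every initial condition (Appendix B.2). The cost of the phase is extensive, however, since $P/N\to\nu\kappa\,\overline{|u|^2}>0$.

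### 4.2. Holding power with pulsed driving

By Eq. (2), little heat is released near either pole of the Bloch sphere. Fluctuations grow at the inverted pole and are damped at the other. This suggests alternating between the two, while spending slightly more time at the lower one.

We consider any $M$ at a common temperature, with arbitrary pairwise couplings of the form $H_{\rm int}$. We replace the continuous drive by two global $\pi$ pulses per period $T$, separated by $(1-\alpha)T/2$, where $0<\alpha<1$. Let

$$q_k\propto\left(\frac{\theta-\alpha}{\theta+\alpha}\right)^k,\qquad \mu=1-\frac2N\sum_{k=0}^Nkq_k,\tag{15}$$

with $q$ normalized, so that $1-(\theta-\alpha)/(\alpha N)\le\mu\le1$. In Appendix C we show that, *for every $N$ and every initial state, the long-time averages tend as $T\to0$ to*

$$\bar z_j=-\epsilon=-\alpha\mu,\qquad \frac{P}{\nu K}=\theta\,\frac{\mu^2-\epsilon^2}{\epsilon}\le\theta\,\frac{1-\epsilon^2}{\epsilon}.\tag{16}$$

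Combining this with Eq. (11), the least holding power at a fixed deficit $0<\epsilon<1$ obeys

$$\theta\,\frac{1-\epsilon^2}{\epsilon}-\frac\epsilon3-o(1)\ \le\ \frac{P_{\min}}{\nu K}\ \le\ \theta\,\frac{1-\epsilon^2}{\epsilon}\qquad(N\to\infty).\tag{17}$$

For instance, holding 45% of the capacity at zero temperature costs at most $9.9\,\nu K$, whatever the number of atoms. At large $N$, no protocol improves on this value by more than 0.4%, even with a memory.

The same cost applies to unequal charges. Take $\alpha_j\in[-1,1]$ with $\alpha=\sum_j\kappa_j\alpha_j/K\in(0,1)$. With a memory, one can then sustain $\bar z_j=-\alpha_j\mu$ at the power (16), to any accuracy (Appendix C). Hence, as $N\to\infty$, the condition $\sum_j\kappa_j\bar z_j\le0$ is the only restriction on the charges.

## 5. Charging by creating pairs of excitations

We now regard ensemble 1 as the battery and ensemble 2 as the charger. Since Eq. (10) constrains only a weighted sum, the battery may exceed half charge if the charger stays below it.

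A full battery, $\bar z_1\to1$, is impossible for $\kappa_2<\kappa_1$. For $\kappa_2=\kappa_1$, as in the seeding setup of Ref. [8], it requires $\epsilon\to0$, and by Eq. (10) the power then diverges with $N$. We therefore take $\kappa_2>\kappa_1$, with an arbitrarily small difference allowed. We remove the lasers and use the rotating-frame Hamiltonian

$$H=ig\,(b_1^\dagger b_2^\dagger-b_1b_2).\tag{18}$$

It scales with $N$ like $H_{\rm int}$. In the laboratory frame it is a coupling modulated at frequency $2\omega_{\rm at}$, and the modulation supplies the work. No pulses, measurements or memory are needed.

Flipping the battery maps this model onto the gain–loss dimer of Huber, Kirton and Rabl [21] (see also Ref. [22]). A full battery with an empty charger corresponds to one of their ferromagnetic phases, which they identified numerically and by a Holstein–Primakoff expansion. Such an expansion does not control the holding power, because a probability of order $1/N$ far from the poles already contributes to $P$ at order one. We obtain this control from a global Lyapunov function (Appendices B.3 and D).

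The result is as follows. *For any $\kappa_2>\kappa_1$ and any temperatures, there is an $N$-independent $g_0$ with the following property. Fix $g\ge g_0$, take arbitrary initial states, and average over windows $[0,t_N]$. If $N/t_N$ is bounded, then*

$$\bar z_1\to1,\qquad\bar z_2\to-1,\qquad P=O(1)\qquad(N\to\infty).\tag{19}$$

*If $N/t_N\to0$, and in particular for stationary states, then also*

$$P\to\frac{2\nu\kappa_1\kappa_2(\theta_1+\theta_2)}{\kappa_2-\kappa_1}\,\Gamma,\qquad\Gamma=\frac{g^2}{g^2-\kappa_1\kappa_2}.\tag{20}$$

The battery thus holds its entire capacity, and a $\pi$ pulse extracts all but a vanishing fraction of it. The storage time $E_1/P$ grows linearly with $N$, whereas it is independent of $N$ in the phases of Ref. [8]. Equation (19) includes the charging stage. Starting from the ground state, the work spent up to any time proportional to $N$ is $O(N)$, so the efficiency stays bounded away from zero on that time scale.

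This device is also close to optimal. Any protocol with a full battery has $\epsilon\le(\kappa_2-\kappa_1)/K+o(1)$. At a common temperature, Eq. (11) then gives

$$\liminf_{N\to\infty}P\ \ge\ \frac{4\nu\theta\kappa_1\kappa_2}{\kappa_2-\kappa_1}-\frac{\nu(\kappa_2-\kappa_1)}{3}.\tag{21}$$

The first term is exactly the large-$g$ value of Eq. (20). For $\kappa_2=2\kappa_1$ at zero temperature, the device approaches $P=8\nu\kappa_1$, and no protocol can go below $23\nu\kappa_1/3$.

## 6. Conclusions

We have determined which populations of coupled, collectively decaying ensembles can be sustained by Hamiltonian control with a memory. For equal decay rates, the average charge cannot exceed one half, and the time-crystal phase of Ref. [8] reaches this value. Its extensive holding power is avoidable. Accepting a small deficit $\epsilon$ reduces the minimal power to about $\nu K\theta/\epsilon$. With a faster-decaying charger, a static coupling holds a full battery at bounded power.

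Our results have some limitations. They concern purely collective decay in the symmetric subspace, and independent decay of the atoms would add a cost proportional to $N$. The pulses of Sec. 4.2 are ideal, and their period is sent to zero at fixed $N$. The device of Sec. 5 avoids these idealizations, but our threshold $g_0$ is not optimized. We do not know whether Eqs. (19) and (20) hold in the whole region of linear stability, $g^2>\kappa_1\kappa_2$.

## Appendix A. Entropy balance

### A.1. Derivation of Eq. (8)

Suppose first that $\rho(0)$ has full rank. Then so does $\rho(t)$, because it dominates the invertible no-jump evolution of $\rho(0)$. The Hamiltonian and the pulses do not change the von Neumann entropy $S$, so $\dot S=-\sum_j{\rm Tr}(\mathcal D_j[\rho]\ln\rho)$.

Let $\mathcal P_j[\rho]$ be the diagonal state of ensemble $j$ with the populations $p^{(j)}$ of $\rho$, tensored with the maximally mixed state of everything else. This map commutes with $e^{s\mathcal D_j}$, and

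$$S(\rho\,\|\,\mathcal P_j[\rho])=S(\mathcal P_j[\rho])-S(\rho).$$

Relative entropy cannot increase under a quantum channel [23], so the right-hand side cannot increase under $e^{s\mathcal D_j}$. Differentiating at $s=0$ gives

$$-{\rm Tr}(\mathcal D_j[\rho]\ln\rho)\ge\kappa_j\sigma_{n_j}(p^{(j)}).$$

Here we used that the net probability current from $k$ to $k-1$ is $2\kappa_jw_k[(1+n_j)p_k-n_jp_{k-1}]$.

We sum over $j$ and average over time. The entropy grows by at most $\ln d$. Moreover, $\sigma_n$ is a positive combination of jointly convex terms $a\ln(a/b)$, so Jensen's inequality gives Eq. (8). General initial states follow by approximation and lower semicontinuity.

### A.2. Derivation of Eqs. (10) and (11)

Let $n=\min_jn_j$ and $p=\sum_j\kappa_j\bar p^{(j)}/K$. Since $\sigma_n$ increases with $n$ and is convex, Eq. (8) gives $\sigma_n(p)\le0$ at long times.

Put $\delta_k=p_k-p_{k-1}$ and $f_k=(2k-N-1)/(N-1)$, so that $|f_k|\le1$ for $1\le k\le N$. Summation by parts, with $w_0=w_{N+1}=0$, yields

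$$\sum_kw_k\delta_k=-\epsilon,\qquad\sum_kw_k(p_k+p_{k-1})=X,\qquad\sum_kw_kf_k\delta_k=\frac{N+2-3X}{N-1}\equiv c.$$

We use two standard inequalities for $a,b\ge0$,

$$a\ln\frac ab\ge a-b+\frac{3(a-b)^2}{2(a+2b)},\qquad(a-b)\ln\frac ab\ge\frac{2(a-b)^2}{a+b}.$$

The first is the one behind Pinsker's inequality, and the second compares the logarithmic and arithmetic means. Noting that $2\sum_kw_k(p_k+2p_{k-1})=3X+\epsilon$, the Cauchy–Schwarz inequality gives

$$0\ge\frac{\sigma_n(p)}2\ge-\epsilon+\sum_k\frac{3w_k\delta_k^2}{2(p_k+2p_{k-1})}+\sum_k\frac{2n\,w_k\delta_k^2}{p_k+p_{k-1}}\ge-\epsilon+\frac{c^2}{X+\epsilon/3}+\frac{2nc^2}{X}.$$

The last two denominators are positive, since $X\ge1\ge|\epsilon|$. Thus $\epsilon\ge0$. Replacing the last denominator by $X+\epsilon/3$ proves Eq. (10). Equation (11) follows from $c^2\ge2c-1\ge1-6X/(N-1)$.

### A.3. The converse

The construction uses the known fact that entropy alone governs conversions between many copies of a state [24] (see Ref. [25] for a catalytic version). We need it in the following form. If two states on the same space have $S(\xi)<S(\zeta)$, then a finite mixture of unitaries maps $\xi^{\otimes L}$ to $\zeta^{\otimes L}$, up to a trace-norm error exponentially small in $L$.

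To see this, take $0<2\gamma<S(\zeta)-S(\xi)$. By Hoeffding's inequality, $\xi^{\otimes L}$ is exponentially close to a state of rank at most $e^{L[S(\xi)+\gamma]}$. Similarly, $\zeta^{\otimes L}$ is exponentially close to a state with eigenvalues at most $2e^{-L[S(\zeta)-\gamma]}$. For large $L$ the product of these two numbers is below one, so the first state majorizes the second. By Uhlmann's theorem [26], the second is then a mixture of unitary conjugates of the first.

Now let $\sum_j\kappa_j\sigma_{n_j}(p^{(j)})\le0$. A distribution proportional to $r^k$, with $n/(1+n)<r<1$, has $\sigma_n<0$. By mixing in a little of it, we may assume that the inequality is strict and that all populations are positive. Let $\pi$ be the diagonal product state with these populations, and let $\mathcal D=\sum_j\mathcal D_j$. Given $\delta>0$, we choose $s>0$ so small that $S(e^{s\mathcal D}[\pi])<S(\pi)$ and that the populations move by less than $\delta$ during this time.

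The semigroup $e^{t\mathcal D}$ converges exponentially to the product $\tau$ of the Gibbs states. We have $S(\tau)<\ln d_0$, where $d_0=(N+1)^M$, so there is an integer $m$ with $mS(\tau)<(m-1)\ln d_0$. We use $mL$ registers of dimension $d_0$. At any time one of them is swapped into the atoms and the others are in the memory. One round has three stages.

1. Each register is exposed to the baths for a time $L$. From any initial state, this prepares $\tau^{\otimes mL}$ up to an exponentially small error.
2. We apply the conversion with $\xi=\tau^{\otimes m}$ and $\zeta=\pi\otimes(\mathbb 1/d_0)^{\otimes(m-1)}$. This leaves $L$ registers close to $\pi^{\otimes L}$.
3. Each of these $L$ registers is exposed for a time $s$, and we apply the conversion with $\xi=e^{s\mathcal D}[\pi]$ and $\zeta=\pi$. This is repeated $L^2$ times.

There are polynomially many exponentially small errors, so their sum vanishes as $L\to\infty$. The third stage lasts $sL^3$, which dominates the duration $mL^2$ of the first. For large $L$, the populations averaged over a round are therefore within $2\delta$ of the target.

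The round is a finite mixture of deterministic rounds of equal duration, each of which begins by erasing the past. We run these in a periodic order, with frequencies approximating their weights. This gives a deterministic protocol with accuracy $3\delta$.

## Appendix B. Mean-field dynamics

### B.1. Solution for parallel charging

The following reduction is equivalent to using the conserved quantity of Refs. [1,8]. Define $s(t)=-\int_0^tZ\,dt'$. The first of Eqs. (12), with $u(0)=0$, integrates to

$$u=\frac{-i\Omega}{\kappa+i\Delta}\left(1-e^{-(\kappa+i\Delta)s}\right).$$

Thus $|u|^2=F(s)=\Omega^2\phi(s)/(\kappa^2+\Delta^2)$, where $\phi(s)=|1-e^{-(\kappa+i\Delta)s}|^2$. The second equation becomes

$$\ddot s=-\tfrac12F'(s),\qquad\dot s^2=1-F(s),\qquad s(0)=0,\quad\dot s(0)=1,$$

which describes a particle in the potential $F/2$.

If $\Omega<\Omega_{\rm c}$, then $\sup_{s>0}F<1$. Hence $s\to\infty$ and $Z\to-\sqrt{1-F(\infty)}$, which is the first line of Eq. (14).

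For the other case we need the shape of $\phi$, which is even in $\Delta$. For $\Delta>0$ we have $\phi'=2e^{-2\kappa s}\psi$, with

$$\psi=e^{\kappa s}(\kappa\cos\Delta s+\Delta\sin\Delta s)-\kappa,\qquad\psi'=(\kappa^2+\Delta^2)e^{\kappa s}\cos\Delta s.$$

So $\psi$ has exactly one zero $s_1$ in $(0,\pi/\Delta)$, and $\phi'>0$ on $(0,s_1)$. The point $s_1$ maximizes $\phi$ over $s>0$, because $\phi(s)\le(1+e^{-\kappa s})^2\le\phi(\pi/\Delta)$ for $s\ge\pi/\Delta$. For $\Delta=0$ we have $\phi'>0$ for all $s>0$, and we set $s_1=\infty$. In both cases $\phi(-s)=e^{2\kappa s}\phi(s)$.

If $\Omega>\Omega_{\rm c}$, it follows that $F$ crosses the value one with nonzero slope in both $(0,s_1)$ and $(-s_1,0)$. The motion of $s$ is then periodic, and $Z=-\dot s$ has zero mean.

### B.2. The ceiling when $N\to\infty$ is taken first

The mean-field phase space is a product of $M$ spheres. A smooth Hamiltonian flow preserves its volume, while the dissipative drift $\dot Z_j=-\kappa_j(1-Z_j^2)$ has divergence $2\sum_j\kappa_jZ_j$. The Jacobian of the flow is therefore $\exp(2t\sum_j\kappa_j\bar Z_j)$, and its mean over uniformly distributed initial conditions is one.

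By Markov's inequality, the initial conditions with $\sum_j\kappa_j\bar Z_j>a>0$ have relative volume at most $e^{-2at}$. The Borel–Cantelli lemma at integer times, together with $|Z_j|\le1$, gives $\limsup_{t\to\infty}\sum_j\kappa_j\bar Z_j\le0$ almost everywhere.

### B.3. A Lyapunov function for pair creation

For the Hamiltonian (18), the mean-field equations are

$$\dot u_1=Z_1(\kappa_1u_1-gu_2^*),\qquad\dot u_2=Z_2(\kappa_2u_2-gu_1^*),\qquad\dot Z_j=gY-\kappa_j|u_j|^2,\tag{B1}$$

with $Y={\rm Re}(u_1u_2)$. We set $\kappa_\pm=(\kappa_2\pm\kappa_1)/2$ and

$$W=|u_1|^2+|u_2|^2,\quad D=Z_1-Z_2,\quad\Sigma=Z_1+Z_2,\quad C=1-Z_1Z_2,\quad R=2-D.$$

The function $R$ vanishes only at the target $(Z_1,Z_2)=(1,-1)$, and is comparable to the squared distance from it. We show that, for all sufficiently large $g$, there is a smooth function $V$ with

$$R/2\le V\le2R,\qquad\dot V\le-\kappa_-W/2.\tag{B2}$$

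Direct expansion gives

$$C^2-D^2=|u_1u_2|^2\ge Y^2,\qquad W=2C-D^2,\qquad\Sigma D=|u_2|^2-|u_1|^2.$$

Also, $2|Y|\le W\le2R$. From Eq. (B1),

$$\dot D=\kappa_-W+\kappa_+\Sigma D,\qquad\dot Y=(\kappa_1Z_1+\kappa_2Z_2)Y-g\Sigma C.$$

The term $\Sigma D$ has no definite sign, and we cancel it using the Hamiltonian motion. Let a prime denote the coefficient of $g$ in a time derivative. Then $D'=0$, $\Sigma'=2Y$ and $(C\pm Y)'=\mp\Sigma(C\pm Y)$. For $0<\lambda\le1/2$, define

$$\Phi=\frac12\ln\frac{C+Y+\lambda^4}{C-Y+\lambda^4},\qquad h=\frac12\sum_\pm\frac{C\pm Y}{C\pm Y+\lambda^4},\qquad G=(D-\lambda\Sigma)\Phi.$$

These functions are smooth because $C\ge|Y|$, and $0\le h<1$. Since $\Phi'=-\Sigma h$,

$$\Sigma D+G'=\left[\Sigma D(1-h)+\lambda h\Sigma^2\right]-2\lambda Y\Phi.\tag{B3}$$

The bracket is at least $-2\lambda W$, as we check in two cases.

- If $C-|Y|\ge\lambda^2$, then $1-h\le\lambda^2$. Since $|\Sigma D|\le W$, the bracket is at least $-\lambda^2W$.
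- If $C-|Y|<\lambda^2$, then $D^2\le C^2-Y^2\le2\lambda^2C$, and so $W\ge C$. The bracket vanishes when $C=0$. Otherwise we use $h\ge C/[2(C+\lambda^4)]$ and $D^2\le C^2$ to bound it below by
$$-\frac{D^2}{4\lambda h}\ge-\frac{D^2+\lambda^4D^2/C}{2\lambda}\ge-\left(\lambda+\frac{\lambda^3}2\right)C\ge-2\lambda W.$$

The last term of Eq. (B3) has modulus at most $\frac\lambda2\ln(1+2\lambda^{-4})\,W$. We can therefore fix $\lambda$, independently of $g$, such that $\kappa_+(\Sigma D+G')\ge-\kappa_-W/4$.

The function $G$ depends smoothly on $Z_1$, $Z_2$ and $Y$. The dissipative parts of their time derivatives are $O(W)$, so $\dot G=gG'+O(W)$ uniformly in $g$. Moreover, $G=O(|Y|)=O(R)$. Hence $V=R-\kappa_+G/g$ satisfies Eq. (B2) for large $g$.

## Appendix C. Additional details on pulsed driving

A global $\pi$ pulse about the $x$ axis exchanges $b_j$ and $b_j^\dagger$. It reverses $z_j$ and leaves $x_j$ and $H_{\rm int}$ unchanged. We move to the frame that follows the pulses, as in dynamical decoupling [27]. There, the map over one period is $1+T\mathcal L_{\rm av}+O(T^2)$, with

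$$\mathcal L_{\rm av}=-i[H_{\rm int},\,\cdot\,]+\sum_j\kappa_j\left[(\theta+\alpha)\mathsf D_{b_j}+(\theta-\alpha)\mathsf D_{b_j^\dagger}\right].$$

The diagonal state $q^{\otimes M}$ satisfies detailed balance for each dissipator. It commutes with $H_{\rm int}$, being a function of $\sum_jk_j$, and is thus stationary. It is the only stationary state, since it has full rank and the jump operators generate the full matrix algebra [28].

The long-time average $\rho_T$ of the stroboscopic states is a fixed point of the one-period map. Hence $\mathcal L_{\rm av}[\rho_T]=O(T)$, and $\rho_T\to q^{\otimes M}$ as $T\to0$. Within a period, the state in this frame changes only by $O(T)$.

In the state $q$ we have $\langle z_j\rangle=-\mu$. Detailed balance gives $(\theta+\alpha)\langle b_j^\dagger b_j\rangle=(\theta-\alpha)\langle b_jb_j^\dagger\rangle$, that is, $\langle x_j\rangle=\theta\mu/\alpha$. In the original frame, $z_j$ is reversed for a fraction $(1-\alpha)/2$ of the time, so $\bar z_j=-\alpha\mu$. Substitution in Eq. (6) gives Eq. (16). The lower bound on $\mu$ follows by comparing $q$ with the untruncated geometric distribution.

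For unequal charges, let $\tilde q_k=q_{N-k}$ and $p^{(j)}=\frac{1+\alpha_j}2q+\frac{1-\alpha_j}2\tilde q$. Convexity and $w_k=w_{N+1-k}$ give

$$\frac1K\sum_j\kappa_j\sigma_n(p^{(j)})\le\sum_kw_k\left[(\theta+\alpha)q_k-(\theta-\alpha)q_{k-1}\right]\ln\frac{q_k}{q_{k-1}}=0.$$

Appendix A.3 therefore applies. These populations have $\bar z_j=-\alpha_j\mu$ and $\bar x_j=\theta\mu/\alpha$, as claimed.

## Appendix D. Fluctuations at finite $N$

Here we prove Eqs. (19) and (20). Expectation values refer to the state $\bar\rho$ averaged over $[0,t]$, with $t=t_N$. The letter $A$ denotes constants independent of $N$, $t$ and the initial state.

With $y=b_1b_2+b_1^\dagger b_2^\dagger$, the commutation relations give the exact Heisenberg equations

$$\mathcal L^*[k_j]=gy-\kappa_j(x_j+\theta_jz_j),\tag{D1}$$

$$\mathcal L^*[y]=\sum_j\kappa_j\left[\left(z_j-\frac{2n_j}N\right)b_1b_2+{\rm h.c.}\right]-g(z_1x_2+z_2x_1).\tag{D2}$$

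Suppose that we replace each $z_j$ by a sign $s_j$, drop the terms $n_j/N$, and set the left-hand sides to zero. For $g^2>\kappa_1\kappa_2$, the resulting linear system has the unique solution

$$g\langle y\rangle=\frac{\Gamma\kappa_1\kappa_2(\theta_1+\theta_2)}{s_2\kappa_1+s_1\kappa_2},\qquad\langle x_j\rangle=\frac{g\langle y\rangle}{\kappa_j}-s_j\theta_j.\tag{D3}$$

We now justify this replacement for $(s_1,s_2)=(1,-1)$. We choose $g_0>\sqrt{\kappa_1\kappa_2}$ so that, for $g\ge g_0$, Eq. (B2) holds and $(\theta_1+\theta_2)(\Gamma-1)<2$.

### D.1. The holding power is bounded

We use the coherent-state representation of collective dynamics [29]. For one ensemble, let $\Pi(\vec v)=[(1+\vec v\cdot\vec\sigma)/2]^{\otimes N}$, with $\vec v$ a unit vector. By the Leibniz rule, left or right multiplication of $\Pi$ by a total-spin component acts as

$$\frac N2v_a+\frac12\left(\vec e_a-v_a\vec v\pm i\,\vec e_a\times\vec v\right)\cdot\nabla .$$

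The generator is $1/N$ times a fixed quadratic expression in these multiplications. Its term of order $N$ vanishes, since it is obtained by replacing operators with commuting numbers.

Let $Q$ be the Husimi probability measure on the two spheres, with density proportional to ${\rm Tr}[\rho\,\Pi(\vec v_1)\otimes\Pi(\vec v_2)]$. After integrating by parts we find, for every smooth $f$,

$$\frac d{dt}\int f\,dQ=\int\left(\mathcal A_0f+\frac1N\mathcal A_1f\right)dQ.\tag{D4}$$

Here $\mathcal A_0$ and $\mathcal A_1$ are differential operators of order at most one and two, with smooth $N$-independent coefficients. Testing with constant and linear $f$ in coherent states, as $N\to\infty$, identifies $\mathcal A_0$ with the derivative along the flow (B1). Equation (D4) is exact, and we do not need its diffusion term to be positive.

In a Dicke state, the variable $\chi=(1+Z)/2$ has a beta distribution with parameters $(k+1,N-k+1)$. The mean of $\chi^a(1-\chi)^b$ is thus at least $(k+1)^a(N-k+1)^b/(N+4)^{a+b}$, for nonnegative integers with $a+b\le3$. We also have $|u|^2=4\chi(1-\chi)$ and $x_j\le2(k_j+1)(N-k_j+1)/N$. Writing $\hat R=2-z_1+z_2$, and $\bar Q$ for the Husimi measure of $\bar\rho$, we obtain

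$$\langle x_1+x_2\rangle\le AN\int W\,d\bar Q,\qquad\langle\hat R(x_1+x_2)\rangle\le AN\int RW\,d\bar Q.\tag{D5}$$

The same distribution gives $\int R\,d\bar Q=\langle\hat R\rangle+O(1/N)$.

We insert $f=V$ in Eq. (D4) and average over time. Equation (B2) gives $\int W\,d\bar Q\le A(1/N+1/t)$, and hence

$$\langle x_1+x_2\rangle\le A\,(1+N/t).\tag{D6}$$

This proves that $P=O(1)$ when $N/t$ is bounded.

### D.2. Only the charged configuration survives

Since $x_j\ge1+\min(k_j,N-k_j)$, Eq. (D6) confines the state to the vicinity of the four pairs of poles $(s_1,s_2)$. Near each pair, we label the Dicke states by $r_j=k_j$ if $s_j=-1$ and by $r_j=N-k_j$ if $s_j=1$. We put $r=r_1+r_2$.

Any subsequence of $N$ has a further subsequence along which all matrix elements of $\bar\rho$ converge in these four labelings. The limits are positive operators $\varrho_s$ on a two-mode Fock space. By Eq. (D6), their traces add up to one and ${\rm Tr}(\varrho_sr)<\infty$.

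We have $\mathcal L[\bar\rho]=[\rho(t)-\rho(0)]/t\to0$, and each matrix element of this relation has finitely many terms. So $\varrho_s$ is annihilated, element by element, by the quadratic generator $\mathcal L_s$ in which $b_j$ becomes an annihilation operator for $s_j=-1$ and a creation operator for $s_j=1$.

We must check that the moment equations hold for the unbounded operators $O\in\{r_1,r_2,y\}$. Let $\Lambda$ be the function of $r$ that equals one for $r\le\ell$, vanishes for $r\ge2\ell$, and is linear in between. Then ${\rm Tr}(\varrho_s\mathcal L_s^*[\Lambda O\Lambda])=0$.

The matrix $\mathcal L_s^*[\Lambda O\Lambda]-\Lambda\mathcal L_s^*[O]\Lambda$ has a bounded number of nonzero entries per row, all in the range $\ell-4\le r\le2\ell+4$. These entries are $O(\ell)$, because the generator and $O$ each contribute a factor $O(\ell)$, while neighboring values of $\Lambda$ differ by at most $1/\ell$. Its expectation is therefore bounded by $A\ell$ times the weight of $\varrho_s$ on $r\ge\ell-4$. This vanishes as $\ell\to\infty$, since ${\rm Tr}(\varrho_sr)<\infty$. As $\mathcal L_s^*[O]$ is quadratic in the modes, dominated convergence gives ${\rm Tr}(\varrho_s\mathcal L_s^*[O])=0$.

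If $\varrho_s\ne0$, its normalized moments must then obey Eq. (D3), together with $\langle x_j\rangle\ge1$. This rules out three of the four pairs.

- For $s=(-1,1)$, Eq. (D3) gives $\langle x_2\rangle<0$.
- For $s_1=s_2=\pm1$, it gives $\langle x_1+x_2\rangle=\pm(\theta_1+\theta_2)(\Gamma-1)<2$.

All the weight is therefore at $s=(1,-1)$. Since the subsequence was arbitrary, $\langle\hat R\rangle\to0$, which completes the proof of Eq. (19).

### D.3. The limiting power

Assume now that $N/t\to0$, and insert $f=V^2$ in Eq. (D4). Equation (B2) gives $\mathcal A_0V^2\le-\kappa_-RW/2$. Since $V^2$ vanishes to fourth order at the target, $|\mathcal A_1V^2|\le AR$. Using Eq. (D5), we find

$$\langle\hat R(x_1+x_2)\rangle\le A\left(\int R\,d\bar Q+\frac Nt\right)\to0.\tag{D7}$$

Rare excursions from the target thus release no heat in the limit.

Let $B$ be either $1-z_1$ or $1+z_2$. It is diagonal, with $0\le B\le\hat R$ and $B\le2$. Equation (D7) gives $\langle Bx_j\rangle\to0$, and the Cauchy–Schwarz inequality gives

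$$|\langle Bb_1b_2\rangle|^2\le\langle Bb_1b_1^\dagger B\rangle\langle b_2^\dagger b_2\rangle\le2\langle\hat Rx_1\rangle\langle x_2\rangle\to0.$$

We may therefore replace $(z_1,z_2)$ by $(1,-1)$ in the averages of Eqs. (D1) and (D2), with a vanishing error. The terms $n_j/N$ vanish by Eq. (D6). The left-hand sides average to $O(N/t)$, because $k_j$ and $y$ have norm $O(N)$. The moments thus converge to Eq. (D3) with $s=(1,-1)$. Finally, Eqs. (6) and (D1) give $P=2\nu g\langle y\rangle+o(1)$, which is Eq. (20).
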